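\documentclass[letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathrm{E}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\du}{\,\mathrm{d}}
\allowdisplaybreaks[1]

\begin{document}

\title{Exactly Minimax Prediction for Independent Poisson Processes Under Kullback--Leibler Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Prediction of $d$ independent Poisson counts is studied under the Kullback--Leibler (K-L) loss, with arbitrary observation durations $r_i$ and prediction durations $s_i$. The minimax risk, previously known within a factor of $1.04$, is shown to equal $\frac12\sum_i\log(1+s_i/r_i)$, and an explicit predictive distribution attains it. Every nonzero nonnegative superharmonic function yields an exactly minimax prediction, with no smoothness or growth condition. In contrast with the normal model, no prediction that dominates the Jeffreys prediction is minimax. For equal durations, the least excess over the minimax risk among such predictions has the exact order $\log d$. Finally, a minimax Bayesian predictive distribution based on a proper prior is shown to exist if and only if $d\ge2$.
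\end{abstract}

\section{Introduction}

\IEEEPARstart{S}{uppose} that counts $x=(x_1,\dots,x_d)$ are observed and counts $y=(y_1,\dots,y_d)$ are to be predicted. Given an unknown $\lambda\in[0,\infty)^d$, they are independent, with
\begin{equation*}
p(x\mid\lambda)=\prod_{i=1}^d\frac{(r_i\lambda_i)^{x_i}e^{-r_i\lambda_i}}{x_i!},\qquad
p(y\mid\lambda)=\prod_{i=1}^d\frac{(s_i\lambda_i)^{y_i}e^{-s_i\lambda_i}}{y_i!},
\end{equation*}
where the durations $r_i,s_i>0$ are known. A predictive distribution $q(y\mid x)$ has the Kullback--Leibler (K-L) risk
\begin{equation*}
R(\lambda,q)=\sum_{x,y}p(x\mid\lambda)p(y\mid\lambda)\log\frac{p(y\mid\lambda)}{q(y\mid x)},
\end{equation*}
and a prior $\pi$ gives the Bayesian predictive distribution
\begin{equation*}
p_\pi(y\mid x)=\frac{\int p(x\mid\lambda)p(y\mid\lambda)\,\pi(\mathrm d\lambda)}{\int p(x\mid\lambda)\,\pi(\mathrm d\lambda)}.
\end{equation*}
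We write $p_\J$ for the prediction based on the Jeffreys prior $\prod_i\lambda_i^{-1/2}\du\lambda$, and $R_\J(\lambda)$ for its risk. We say that $q$ weakly dominates $p_\J$ if $R(\lambda,q)\le R_\J(\lambda)$ for all $\lambda$. The benchmark of this paper is
\begin{equation*}
M\coloneqq\frac12\sum_{i=1}^d\log\frac{r_i+s_i}{r_i}.
\end{equation*}

For the normal model, the Jeffreys prediction is minimax. The improvements on it by Komaki~\cite{k01} and by George et al.~\cite{glx}, the latter based on superharmonic functions, are therefore minimax as well. The same holds for the recent improvement in Gamma models by Li and Komaki~\cite{lkgamma}.

For the Poisson model, Komaki~\cite{k04,k06,k15} found shrinkage priors, including proper ones, whose predictions dominate $p_\J$. Li~\cite{li} proved for equal durations that the minimax risk lies between $M$ and $1.04M$. The work closest to ours is Li and Komaki~\cite{lk}. They extended these bounds to different durations and showed that symmetrized superharmonic priors, under regularity conditions, dominate the Jeffreys prior. The resulting predictions have risk below $1.04M$ and are called nearly minimax. To our knowledge, the exact minimax risk has not been determined, and no exactly minimax prediction has been given.

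This study replaces near minimaxity by exact minimaxity. Theorem~\ref{t1} shows that the minimax risk is $M$. Theorem~\ref{t2} removes the regularity conditions of \cite{lk} and converts each superharmonic prior into a minimax prediction. Some conversion is necessary: by Theorem~\ref{t3}, nothing that weakly dominates $p_\J$ is minimax. For equal durations, that theorem also shows that the best factor attainable by such predictions is $1+\Theta(d^{-1}\log d)$ as $d\to\infty$. Theorem~\ref{t4} shows that minimaxity is attained by admissible Bayesian predictions, and that the prior can be proper exactly when $d\ge2$. The corresponding dimension for estimating a normal mean is five (Brown~\cite{brown}; Strawderman~\cite{straw}).

Several ideas are borrowed. The rates in Theorem~\ref{t1} are those of the estimator that Braess and Sauer~\cite{bs} proved asymptotically minimax for multinomial probabilities. The bound $\rho_*\le1/2$ in Lemma~\ref{l3} is the Poisson counterpart of their result, and we give a short direct proof. The expression of predictive risk as an integral of estimation risks, and the time scale used for it, are due to Komaki~\cite{k06,k15}; see also Atar and Weissman~\cite{aw}. The priors in Theorem~\ref{t4} come from a restricted Bayes problem in the spirit of Hodges and Lehmann~\cite{hl}. Their finiteness is proved by a weighting argument modeled on Agmon's decay estimates~\cite{agmon}.

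Section~\ref{s2} determines the minimax risk, and Section~\ref{s3} treats superharmonic functions. Section~\ref{s4} quantifies the cost of dominating $p_\J$, and Section~\ref{s5} concerns Bayesian predictions. Examples and a discussion follow in Sections~\ref{s6} and~\ref{s7}. All theorems are proved in the Appendices.

\section{Minimax Prediction Using a Birth Process}\label{s2}

Put $T_i\coloneqq r_i+s_i$ and $\gamma_i\coloneqq1/r_i-1/T_i$. For a nonnegative vector, $|z|$ is the sum of its elements, and $\delta_i$ is the $i$th unit vector. A \emph{prior} is a measure on $[0,\infty)^d$ that charges $(0,\infty)^d$ and whose mass on $[0,u]^d$ grows at most polynomially in $u$. It is \emph{proper} if it is finite. A finite measure that does not charge $(0,\infty)^d$ leads to infinite risk, so the convention excludes no relevant proper prior.

Define
\begin{equation*}
g_*(0)=\tfrac12,\qquad g_*(1)=2,\qquad g_*(z)=z+\tfrac34\quad(z\ge2).
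\end{equation*}
For each $i$, start a pure birth process at $x_i$, let it jump from $z$ to $z+1$ at rate $g_*(z)$, and run it for time $\log(T_i/r_i)$. Let $q_*(y\mid x)$ be the joint law of the increments of these independent processes. Explicitly,
\begin{equation*}
q_*(y\mid x)=\prod_{i=1}^d\Biggl[\ \prod_{n=x_i}^{x_i+y_i-1}g_*(n)\sum_{j=x_i}^{x_i+y_i}
\frac{(r_i/T_i)^{g_*(j)}}{\prod_{x_i\le n\le x_i+y_i,\ n\ne j}\{g_*(n)-g_*(j)\}}\Biggr].
\end{equation*}
When $x_i\ge2$, the $i$th factor is the negative binomial prediction based on $\lambda_i^{-1/4}\du\lambda_i$. The rates $z+1/2$ in place of $g_*(z)$ would give $p_\J$.

\begin{theorem}\label{t1}
For every $d\ge1$ and all durations,
\begin{equation*}
\inf_q\sup_\lambda R(\lambda,q)=\sup_\lambda R(\lambda,q_*)=M.
\end{equation*}
\end{theorem}

The proof is in Appendix~\ref{a1}. The lower bound is that of \cite{li,lk}; the new part is that it is attained.

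\section{Minimax Prediction Using Superharmonic Functions}\label{s3}

A function $h$ on $\mathbb R^d$ is called superharmonic if it is locally integrable and $\Delta h\le0$ in the sense of distributions. For such an $h\ge0$, not almost everywhere zero, let $p_h$ be the Bayesian predictive distribution based on
\begin{equation*}
f(\theta)\du\theta,\qquad f(\theta)=\sum_{a\in\{1,-1\}^d}h(a_1\theta_1,\dots,a_d\theta_d),\qquad\theta_i=\sqrt{\lambda_i/\gamma_i}.
\end{equation*}

\begin{theorem}\label{t2}\leavevmode
\begin{enumerate}[label=\arabic*)]
\item For every such $h$, $p_h$ weakly dominates $p_\J$. Unless $h$ is constant, the risk inequality is strict on all of $(0,\infty)^d$.
\item Let $p$ be any predictive distribution that weakly dominates $p_\J$, for instance $p_h$. Then $\bar p\coloneqq\frac25p+\frac35q_*$ is minimax, and
\begin{equation}\label{mix}
R(\lambda,\bar p)\le\min\Bigl\{M-\tfrac25\bigl(R_\J(\lambda)-R(\lambda,p)\bigr),\ R(\lambda,p)+\log\tfrac52\Bigr\}\quad\text{for all }\lambda.
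\end{equation}
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{a2}. Part 1 follows the argument of \cite{lk}, but places the derivatives on the kernel instead of on $f$. It covers all priors in the second parts of their Theorems 1 and 2. Indeed, if $f\in\mathcal C^2([0,\infty)^d)$ has $\Delta f\le0$ and $\partial f/\partial\theta_i\le0$ on each face $\theta_i=0$, then its even extension is superharmonic.

Part 2 is the counterpart of the minimaxity theorem of George et al.~\cite{glx}. At least two fifths of the gain of $p$ over $p_\J$ becomes a gain over the minimax risk. Moreover, the conversion never costs more than $\log(5/2)$, whatever the dimension and the durations.

\section{The Cost of Dominating the Jeffreys Prediction}\label{s4}

It is natural to ask for a prediction that is minimax and also dominates $p_\J$. Define
\begin{equation*}
\eta_d\coloneqq\inf\Bigl\{\sup_\lambda R(\lambda,q)-M:\ q\text{ weakly dominates }p_\J\Bigr\}.
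\end{equation*}
The bound of \cite{lk} is $\eta_d\le0.04M$, which is linear in $d$ for equal durations.

\begin{theorem}\label{t3}\leavevmode
\begin{enumerate}[label=\arabic*)]
\item For every $d\ge1$ and all durations, $\eta_d>0$. Thus, no predictive distribution that weakly dominates $p_\J$ is minimax.
\item If $r_i=r$ and $s_i=s$ for all $i$, there are $c,C>0$, depending only on $s/r$, such that
\begin{equation*}
c\log(d+1)\le\eta_d\le4\log d+C\qquad(d\ge1).
\end{equation*}
\end{enumerate}
\end{theorem}

The proof, which includes an explicit prediction for the upper bound, is in Appendix~\ref{a3}. By Part 1, none of the improvements on $p_\J$ in \cite{k04,k06,k15,li,lk} is itself minimax.

\section{Minimax Bayesian Prediction}\label{s5}

The constructions of $q_*$ and $\bar p$ do not start from a prior. The next theorem shows that, on any compact set of positive parameters, an admissible minimax Bayesian prediction does at least as well.

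\begin{theorem}\label{t4}
Let the durations be arbitrary.
\begin{enumerate}[label=\arabic*)]
\item Let $q_0$ be minimax and let $K\subset(0,\infty)^d$ be compact and nonempty. There is a prior $\pi$ such that $p_\pi$ is minimax and admissible, and
\begin{equation*}
R(\lambda,p_\pi)\le R(\lambda,q_0)\quad\text{for all }\lambda\in K.
\end{equation*}
If $d\ge2$, then $\pi$ can be taken proper.
\item Let $d=1$. If $\pi([0,u])=O(u^a)$ as $u\to\infty$ for some $a<1-1/\sqrt6$, then $p_\pi$ is not minimax.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{a4}. Taking $q_0=q_*$ in Part 1 and $a=0$ in Part 2 gives the critical dimension.

\begin{corollary}\label{c1}
For any durations, a minimax Bayesian predictive distribution based on a proper prior exists if and only if $d\ge2$.
\end{corollary}

The prior in Theorem~\ref{t4} depends on the durations. At least for $d=1$, this cannot be avoided.

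\begin{corollary}\label{c2}
For $d=1$, no single prior gives a minimax prediction for all $r,s>0$.
\end{corollary}

\begin{proof}
Suppose that $\pi$ does, and let $m_t=\int e^{-t\lambda}\pi(\mathrm d\lambda)$. Minimaxity at $\lambda=0$ means that $m_r/m_{r+s}\le\{(r+s)/r\}^{1/2}$. Taking $r=1/u$ and $r+s=1$ gives $\pi([0,u])\le e\,m_{1/u}=O(u^{1/2})$. Since $1/2<1-1/\sqrt6$, this contradicts Part 2 of Theorem~\ref{t4}.
\end{proof}

\section{Examples}\label{s6}

\subsection{Point Shrinkage}
Let $d\ge3$ and $h(\theta)=\int\Vert\theta-\zeta\Vert^{2-d}\varrho(\mathrm d\zeta)$ for a nonzero finite measure $\varrho$. This class was suggested in \cite{lk}. Each such $h$ is superharmonic, so $\bar p_h=\frac25p_h+\frac35q_*$ is minimax. For equal durations and $h=\Vert\theta\Vert^{2-d}$, we have $p_h(0\mid0)=r/(r+s)$. Hence \eqref{mix} gives
\begin{equation*}
R(0,\bar p_h)\le\log\frac{r+s}{r}+\log\frac52
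\end{equation*}
in every dimension, whereas $M$ is proportional to $d$.

\subsection{Subspace Shrinkage}
Let $V_1,\dots,V_n$ be subspaces of $\mathbb R^d$, and let $h(\theta)=\sum_j\operatorname{dist}(\theta,V_j)^{-2\alpha_j}$ with $0<\alpha_j\le(d-\dim V_j-2)/2$. These are the subspace and mix subspace shrinkage priors of \cite{lk}. Again $\bar p_h$ is minimax. By Theorem~\ref{t4}, for any compact $K\subset(0,\infty)^d$, some proper prior gives an admissible minimax prediction that satisfies the bound \eqref{mix}, with $p=p_h$, throughout $K$.

\section{Discussion}\label{s7}

Minimaxity and domination of the Jeffreys prediction coincide in the normal model, but are incompatible in the Poisson model. The reason is a second-order term. For a large Poisson mean $\mu$, the estimator $z+a$ has K-L risk approximately
\begin{equation*}
\frac12+\Bigl\{\frac{(a-1)^2}{2}-\frac1{12}\Bigr\}\frac1\mu .
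\end{equation*}
The same quadratic appears in the multinomial analysis of Komaki~\cite{k12}. The Jeffreys value $a=1/2$ lies above the minimax level, whereas all $a$ with $|a-1|<1/\sqrt6$ lie below it. Our proof of Theorem~\ref{t4} uses $a=5/4$, which leaves enough room for shrinkage to produce a proper prior already when $d=2$.

Two points remain open. The priors of Theorem~\ref{t4} are limits of solutions of concave maximization problems and may charge the boundary of the orthant; we have no closed form for them. Also, Theorem~\ref{t3} determines the order of $\eta_d$ but not the leading constant, and its upper bound improves on $0.04M$ only for large $d$.

\appendices

\section{Lemmas on the Risk}\label{a0}

For a finite prior, let $B(\pi)=\inf_q\int R(\lambda,q)\,\pi(\mathrm d\lambda)$; the infimum is attained by $p_\pi$. Up to a continuous function not involving $q$, the risk is the nonnegative series $\sum_{x,y}p(x\mid\lambda)p(y\mid\lambda)\log\{1/q(y\mid x)\}$. It is therefore convex in $q$, strictly so for $\lambda\in(0,\infty)^d$, and lower semicontinuous under pointwise convergence of $q$. The series is an exponential times a power series in $\lambda$. Hence a risk that is finite on $(0,\infty)^d$ is continuous on $[0,\infty)^d$.

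Let $\ell(u,v)=u\log(u/v)-u+v$. It is convex in $v$ and homogeneous of degree one, and $0\le\ell(u,v)\le(u-v)^2/v$. If $\Phi$ is a conditional mean of $U$, and $V$ is a function of the conditioning variables, then
\begin{equation}\label{pyth}
\E\ell(U,V)=\E\ell(U,\Phi)+\E\ell(\Phi,V).
\end{equation}
We repeatedly use $\E[\mu\phi(N)]=\E[N\phi(N-1)]$ for $N\sim\Po(\mu)$, where the term with $N=0$ is zero.

Following \cite{k15}, define for $\tau\in[0,1]$
\begin{equation*}
\frac1{t_i(\tau)}=\frac1{r_i}-\gamma_i\tau,\qquad w_i(\tau)=\frac{\dot t_i}{t_i}=\gamma_it_i .
\end{equation*}
Then $\frac12\sum_i\int_0^1w_i\du\tau=M$. Let $Z(\tau)$ have independent Poisson process coordinates with means $\mu_i=t_i(\tau)\lambda_i$, so that $x=Z(0)$ and $x+y=Z(1)$.

\begin{lemma}\label{l1}
Let $\hat\lambda_i(z,\tau)>0$ be continuous in $\tau$, with $|\log\hat\lambda_i|$ bounded by a polynomial in $|z|$. Let $q(y\mid x)$ be the law of the increment over $[0,1]$ of the birth process that starts at $x$ and jumps from $z$ to $z+\delta_i$ at rate $\dot t_i\hat\lambda_i(z,\tau)$. On explosion, set $y=0$. Then
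\begin{equation}\label{path}
R(\lambda,q)\le\int_0^1\sum_iw_i\,\E\ell\bigl(\mu_i,t_i\hat\lambda_i(Z(\tau),\tau)\bigr)\du\tau .
\end{equation}
If $\hat\lambda$ is the posterior mean under a prior $\pi$, then $q=p_\pi$ and equality holds.
\end{lemma}

\begin{proof}
Given $x$, the log-likelihood ratio of the true path law to that of the birth process is
\begin{equation*}
\sum_i\int_0^1\log\frac{\lambda_i}{\hat\lambda_i(Z(\tau-),\tau)}\du Z_i(\tau)-\sum_i\int_0^1\{\lambda_i-\hat\lambda_i(Z(\tau),\tau)\}\dot t_i\du\tau .
\end{equation*}
Since $Z_i$ has intensity $\lambda_i\dot t_i$, the expectation is the right-hand side of \eqref{path}. The data processing inequality gives \eqref{path}.

For a prior, $|\log\int\prod_i\lambda_i^{z_i}e^{-t_i\lambda_i}\pi(\mathrm d\lambda)|=O(1+|z|^2)$, so the posterior mean satisfies the growth condition. The birth process is then the posterior mixture of the Poisson processes. The likelihood ratio reduces to $p(y\mid\lambda)/p_\pi(y\mid x)$, and equality holds.
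\end{proof}

Let $g>0$ be a function on $\{0,1,\dots\}$ with $g(z)-z$ bounded, and let $\rho_g(\mu)=\E\ell(\mu,g(N))$ for $N\sim\Po(\mu)$. With $\psi$ the digamma function, define
\begin{equation*}
u_g(0)=g(0)-\tfrac12,\qquad u_g(z)=z\{\psi(z)-\log g(z-1)\}+g(z)-z-\tfrac12\quad(z\ge1).
\end{equation*}
Put $\mathcal E(\mu)=\int_\mu^\infty v^{-1}e^{-v}\du v$. We use the standard bounds
\begin{equation}\label{psi}
\frac1{2z}+\frac1{12z^2}-\frac1{120z^4}<\log z-\psi(z)<\frac1{2z}+\frac1{12z^2}.
\end{equation}

\begin{lemma}\label{l2}\leavevmode
\begin{enumerate}[label=\arabic*)]
\item $\rho_g(\mu)=\frac12+\E u_g(N)-\mu\mathcal E(\mu)$, and $\mu e^{-\mu}/(1+\mu)\le\mu\mathcal E(\mu)\le e^{-\mu}$.
\item Let $\bar u(1)=0.616$, $\bar u(2)=-0.29$, and $\bar u(z)=0$ otherwise. Then $\rho_g(\mu)\le\frac12-\E[\bar u(N)-u_g(N)]$.
\item For $z\ge3$ and $a\in[3/4,5/4]$, we have $z\{\psi(z)-\log(z-1+a)\}+a-\frac12<-1/(24z)$.
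\end{enumerate}
\end{lemma}

\begin{proof}
1) The functions $\E\psi(N+1)$ and $\log\mu+\mathcal E(\mu)$ both have derivative $(1-e^{-\mu})/\mu$, and both tend to $\psi(1)$ at zero. Thus $\mu\log\mu=\E[N\psi(N)]-\mu\mathcal E(\mu)$, and the identity follows. The bounds follow from $e^\mu\mathcal E(\mu)=\int_0^\infty e^{-v}(\mu+v)^{-1}\du v$ and Jensen's inequality.

2) For $\alpha,\beta>0$,
\begin{equation}\label{quad}
(1+\mu)(\alpha-\beta\mu)\le(\alpha+\beta)^2/(4\beta).
\end{equation}
We have $\E\bar u(N)=\mu e^{-\mu}(0.616-0.145\mu)$ and $0.761^2<0.58$. Hence $\E\bar u(N)\le\mu\mathcal E(\mu)$.

3) With $b=a-1$, we have $|b|\le1/4$ and
\begin{equation*}
z\log(1+b/z)\ge b-\frac{b^2}{2z(1-|b|/z)}\ge b-\frac3{88z}.
\end{equation*}
By \eqref{psi}, the expression is at most $-(\frac1{12}-\frac1{1080}-\frac3{88})/z<-1/(24z)$.
\end{proof}

The subscripts $*$ and $\J$ below refer to $g_*$ and to $g(z)=z+1/2$.

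\begin{lemma}\label{l3}
For all $\mu\ge0$,
\begin{equation*}
\rho_*(\mu)\le\tfrac12,\qquad \tfrac35\rho_*(\mu)+\tfrac25\rho_\J(\mu)\le\tfrac12,\qquad|\rho_\J(\mu)-\tfrac12|\le C/(1+\mu),
\end{equation*}
where $C$ is an absolute constant. Moreover, $\rho_\J(\mu)>\frac12$ for all large $\mu$.
\end{lemma}

\begin{proof}
We have $u_*(0)=u_\J(0)=0$ and
\begin{align*}
u_*(1)&=\psi(1)+\log2+\tfrac12=0.61593\ldots,&u_*(2)&=2\psi(2)-2\log2+\tfrac14=-0.29072\ldots,\\
u_\J(1)&=\psi(1)+\log2=0.11593\ldots,&u_\J(2)&=2\psi(2)-2\log\tfrac32=0.03463\ldots.
\end{align*}
For $z\ge3$, Lemma~\ref{l2} gives $u_*(z)<-1/(24z)$. Thus $u_*\le\bar u$, and $\rho_*\le1/2$.

Expanding $\log(1-1/(2z))$ and using \eqref{psi}, we obtain for $z\ge3$
\begin{equation*}
\frac1{24z}<u_\J(z)<\frac1{24z}+\frac1{20z^2}+\frac1{120z^3}<\frac1{16z}.
\end{equation*}
Together with Part 1 of Lemma~\ref{l2}, this proves the last two assertions. It also shows that $\frac35u_*+\frac25u_\J$ is negative for $z\ge3$. At $z=1$ and $z=2$, this combination is at most $0.416$ and $-0.16$. Its expectation is therefore at most $\mu e^{-\mu}(0.416-0.08\mu)$, which is at most $\mu\mathcal E(\mu)$ by \eqref{quad}, because $0.496^2<0.32$.
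\end{proof}

\section{Proof of Theorem~\ref{t1}}\label{a1}

\subsubsection*{Step 1}
The choice $\hat\lambda_i=g_*(z_i)/t_i$ in Lemma~\ref{l1} produces $q_*$. By Lemma~\ref{l3},
\begin{equation}\label{star}
R(\lambda,q_*)\le\int_0^1\sum_iw_i\rho_*(\mu_i)\du\tau\le M .
\end{equation}

\subsubsection*{Step 2}
We recall the lower bound of \cite{li,lk} in a form needed later. By Lemma~\ref{l1},
\begin{equation}\label{jef}
R_\J(\lambda)=\int_0^1\sum_iw_i\rho_\J(\mu_i)\du\tau=M+\sum_i\varepsilon_i(\lambda_i),\qquad
\varepsilon_i(v)\coloneqq\int_{r_i}^{T_i}\{\rho_\J(tv)-\tfrac12\}\frac{\mathrm dt}t .
\end{equation}
By Lemma~\ref{l3}, $\varepsilon_i$ is continuous, is $O(1/(1+v))$, and is positive for all large $v$.

Under $\pi_\beta$, let the $\lambda_i$ be independent gamma variables with shape $1/2$ and rates $\beta_i$. The posterior mean $(z_i+1/2)/(t_i+\beta_i)$ has expectation $1/(2\beta_i)$. Lemma~\ref{l1} and \eqref{pyth} give
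\begin{equation}\label{regret}
\int R_\J\du\pi_\beta-B(\pi_\beta)=\sum_i\int_{r_i}^{T_i}\frac1{2\beta_i}\Bigl\{\frac{\beta_i}t-\log\Bigl(1+\frac{\beta_i}t\Bigr)\Bigr\}\du t\le\frac14\sum_i\beta_i\gamma_i .
\end{equation}
Hence $B(\pi_\beta)\to M$ as $\beta\to0$, and every $q$ has maximum risk at least $M$.\hfill\IEEEQED

\section{Proof of Theorem~\ref{t2}}\label{a2}

\subsection{Proof of Part 1}

The average of $h$ over a ball centered at the origin is nonincreasing in the radius. Thus $\int_{\Vert\theta\Vert\le u}h\du\theta=O(u^d)$, and $f(\theta)\du\theta$ is a prior. Fix $\tau$ and put
\begin{equation*}
k_z(\theta)=\prod_i\frac{w_i^{z_i+1/2}\theta_i^{2z_i}e^{-w_i\theta_i^2}}{\Gamma(z_i+1/2)},\qquad F(z)=\int_{\mathbb R^d}hk_z\du\theta .
\end{equation*}
The posterior mean satisfies $t_i\hat\lambda_i=(z_i+1/2)F(z+\delta_i)/F(z)$. Direct differentiation gives
\begin{equation*}
\Delta k_z=4\sum_iw_i\bigl\{z_i(k_{z-\delta_i}-k_z)+(z_i+\tfrac12)(k_{z+\delta_i}-k_z)\bigr\}.
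\end{equation*}
The function $k_z$ is smooth and nonnegative, and its derivatives decay rapidly. Applying $\Delta h\le0$ to smooth cutoffs of $k_z$ and using dominated convergence, we get $\int h\Delta k_z\du\theta\le0$. That is,
\begin{equation}\label{disc}
\sum_iw_i\Bigl[z_i\Bigl\{1-\frac{F(z-\delta_i)}{F(z)}\Bigr\}+(z_i+\tfrac12)\Bigl\{1-\frac{F(z+\delta_i)}{F(z)}\Bigr\}\Bigr]\ge0 .
\end{equation}
In particular, ratios of neighboring values of $F$ are $O(1+|z|)$, so the expectations below are finite. By Lemma~\ref{l1},
\begin{equation*}
R_\J(\lambda)-R(\lambda,p_h)=\int_0^1\sum_iw_i\E\Bigl[Z_i\log\frac{F(Z)}{F(Z-\delta_i)}+(Z_i+\tfrac12)\Bigl\{1-\frac{F(Z+\delta_i)}{F(Z)}\Bigr\}\Bigr]\du\tau .
\end{equation*}
This is nonnegative by \eqref{disc} and $\log v\ge1-1/v$.

If it vanishes at some $\lambda\in(0,\infty)^d$, then $F$ is constant in $z$ for some $\tau$. The measure $f(\theta)\exp(-\sum_iw_i\theta_i^2)\du\theta$ on $\mathbb R^d$ then has the moments of a multiple of a normal law, so $f$ is constant. The Laplacians of the $2^d$ reflections of $h$ are nonpositive and sum to zero. Hence $h$ is harmonic, and it is constant by Liouville's theorem.

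\subsection{Proof of Part 2}

By \eqref{star}, \eqref{jef}, and Lemma~\ref{l3}, we have $\frac35R(\lambda,q_*)+\frac25R_\J(\lambda)\le M$. Convexity of the risk gives the first bound in \eqref{mix}, and hence minimaxity. The second bound follows from $\bar p\ge\frac25p$.\hfill\IEEEQED

\section{Proof of Theorem~\ref{t3}}\label{a3}

Suppose that $q$ weakly dominates $p_\J$ and has maximum risk $M+\eta$. Then $R_\J-R(\cdot,q)\ge(R_\J-M-\eta)_+$. By \eqref{jef} and \eqref{regret},
\begin{equation}\label{key}
\int\Bigl(\sum_i\varepsilon_i(\lambda_i)-\eta\Bigr)_+\du\pi_\beta\le\frac14\sum_i\beta_i\gamma_i\quad\text{for all }\beta .
\end{equation}

\subsection{Proof of Part 1}

Letting $\beta_2,\dots,\beta_d\to0$ in \eqref{key} gives
\begin{equation*}
\int_0^\infty(\varepsilon_1(v)-\eta)_+\,v^{-1/2}e^{-\beta_1v}\du v\le\Gamma(\tfrac12)\gamma_1\beta_1^{1/2}/4 .
\end{equation*}
As in Blyth's method, let $\beta_1\to0$. This yields $\eta\ge\sup_v\varepsilon_1(v)>0$.

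\subsection{Proof of Part 2}

Rescale $\lambda$ so that $r=1$, and drop the subscripts of $T_i$, $\gamma_i$, and $\varepsilon_i$. All constants depend only on $T$.

\subsubsection*{Step 1 (lower bound)}
Choose $v_0>0$ with $\varepsilon>0$ on $[v_0,\infty)$, and let $\varepsilon_0>0$ be the minimum of $\varepsilon$ on $[v_0,2v_0]$. For an integer $1\le k\le d$, take $\beta_i=(k/d)^2$. Under $\pi_\beta$,
\begin{equation*}
\Pr(v_0\le\lambda_i\le2v_0)\ge c_1k/d,\qquad\Pr(\lambda_i\le2v_0)\le c_2k/d .
\end{equation*}
Consider the event that $k$ coordinates lie in $[v_0,2v_0]$ and all the others exceed $2v_0$. If $c_2k/d\le1/2$, its probability is at least
\begin{equation*}
\binom dk\Bigl(\frac{c_1k}d\Bigr)^k\Bigl(1-\frac{c_2k}d\Bigr)^d\ge c_1^ke^{-2c_2k}\ge e^{-c_3k}
\end{equation*}
for some $c_3\ge1$. On this event $\sum_i\varepsilon(\lambda_i)\ge k\varepsilon_0$, so \eqref{key} gives $\eta\ge k\varepsilon_0-e^{c_3k}k^2\gamma/(4d)$. The choice $k=\lfloor(\log d)/(2c_3)\rfloor$ proves the bound for large $d$. Part 1 covers the remaining $d$.

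\subsubsection*{Step 2 (upper bound)}
For $d\le2$, use $p_\J$. Let $d\ge3$. For a set $S$ of three indices, let $p_S$ be based on the Jeffreys prior multiplied by $|\lambda_S|^{-1/2}$, as in \cite{k04}. With $n=|z_S|$, its posterior mean is the Jeffreys one multiplied by $(n+1)/(n+3/2)$ in the coordinates of $S$. For $N_t\sim\Po(t|\lambda_S|)$, Lemma~\ref{l1} and Jensen's inequality give
\begin{equation}\label{gain}
R_\J(\lambda)-R(\lambda,p_S)=\int_1^T\E\Bigl[\frac12-N_t\log\Bigl(1+\frac1{2N_t}\Bigr)\Bigr]\frac{\mathrm dt}t\ge\frac{\log T}{8(1+T|\lambda_S|)} .
\end{equation}
Here we used that the bracket equals $1/2$ at $N_t=0$, and is at least $1/(8n)-1/(24n^2)\ge1/(8(n+1))$ at $N_t=n\ge1$.

Define
\begin{equation*}
\alpha_S(x)=\frac{\log T}{32T(1+|x_S|)},\qquad q_S=(1-\alpha_S)p_S+\alpha_Sq_*,\qquad q=\binom d3^{-1}\sum_Sq_S .
\end{equation*}
Since $\alpha_S\le1/2$ and $\E(1+|x_S|)^{-1}\le2/(1+|\lambda_S|)$,
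\begin{equation*}
R(\lambda,q_S)-R(\lambda,p_S)\le\E\log\frac1{1-\alpha_S}\le2\E\alpha_S\le\frac{\log T}{8(1+T|\lambda_S|)} .
\end{equation*}
By \eqref{gain}, each $q_S$ weakly dominates $p_\J$. By convexity, so does $q$.

Suppose that $\lambda_i\le d$ for all $i$ in some triple $S$. Then $q\ge d^{-3}\alpha_Sq_*$ and Jensen's inequality give
\begin{equation*}
R(\lambda,q)\le M+3\log d+\log(1+3d)+\log(32T/\log T).
\end{equation*}
Otherwise, all but at most two coordinates exceed $d$. Then \eqref{jef} and $\varepsilon(v)=O(1/(1+v))$ give $R(\lambda,q)\le R_\J(\lambda)\le M+C$.\hfill\IEEEQED

\section{Proof of Theorem~\ref{t4}}\label{a4}

Put $\Lambda=\sum_i\lambda_i/\gamma_i$. We need two lemmas. The first provides a prediction whose risk is below $M$ by a margin of order $1/\Lambda$.

\begin{lemma}\label{l4}
Let $k=5d/4-1$ and $0<c<k^2/2$. There are $L>0$ and a predictive distribution $q_\dagger$ such that
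\begin{equation*}
R(\lambda,q_\dagger)\le M-\sigma(\lambda),\qquad\sigma(\lambda)\coloneqq\frac c{L+\Lambda}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $g(0)=\frac12-10^{-5}$, $g(1)=2$, and $g(z)=z+a_z$ for $z\ge2$, where
\begin{equation*}
a_2=\frac34,\qquad a_z=\min\Bigl\{\frac54,\ a_{z-1}+\frac1{24z}\Bigr\}\quad(z\ge3).
\end{equation*}
Then $a_z=5/4$ for all large $z$. The function $e\coloneqq\bar u-u_g$ is strictly positive everywhere. Indeed, $u_g(0)<0$, $u_g(1)<0.61596$, and $u_g(2)=u_*(2)$, while for $z\ge3$ Part 3 of Lemma~\ref{l2} applies with $a=a_{z-1}$.

Let $A=A(z,\tau)=L+\sum_jz_j/w_j$, and obtain $q_\dagger$ from Lemma~\ref{l1} with
\begin{equation*}
t_i\hat\lambda_i=g(z_i)\exp\{-k/(w_iA)\}.
\end{equation*}
The $w_i$ are bounded above and away from zero, and we take $L\ge2/\min_{i,\tau}w_i$. We have
\begin{equation*}
\ell(\mu,ge^{-\xi})=\ell(\mu,g)+\mu\xi-g(1-e^{-\xi}),\qquad1-e^{-\xi}\ge\xi-\xi^2/2\quad(\xi\ge0).
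\end{equation*}
Hence, by Part 2 of Lemma~\ref{l2}, the integrand in \eqref{path} is at most $\frac12\sum_iw_i-\E G(Z)$, where
\begin{equation*}
G(z)=\sum_i\Bigl[w_ie(z_i)+\frac{kg(z_i)}A-\frac{k^2g(z_i)}{2w_iA^2}-\frac{kz_i}{A-1/w_i}\Bigr].
\end{equation*}
Now $(A-1/w_i)^{-1}=A^{-1}+w_i^{-1}A^{-2}+O(A^{-3})$ and $\sum_iz_i/w_i\le A$, and $g(z)-z$ is bounded. Therefore
\begin{equation*}
G(z)\ge\sum_i\Bigl[w_ie(z_i)+\frac kA\{g(z_i)-z_i\}\Bigr]-\frac{k+k^2/2}A-\frac C{A^2},
\end{equation*}
with $C$ independent of $z$, $\tau$, and $L$.

For large $L$, each bracket is at least $5k/(4A)$. This is because $g(z_i)-z_i=5/4$ except at finitely many values of $z_i$, where $e(z_i)>0$. As $5d/4=k+1$, we get $G\ge k^2/(2A)-C/A^2\ge c/A$ for large $L$. Finally, $\E A=L+\Lambda$ for every $\tau$, and Jensen's inequality completes the proof.
\end{proof}

The second lemma concerns nearly least favorable priors. For a compactly supported probability prior, let
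\begin{equation*}
\Phi_i(\tau)=\E[\lambda_i\mid Z(\tau)],\qquad b_i(\tau)=\E\ell(\lambda_i,\Phi_i(\tau)),
\end{equation*}
where expectations are now also over $\lambda$.

\begin{lemma}\label{l5}
Along any sequence of compactly supported probability priors whose Bayes risks $B$ tend to $M$,
\begin{equation*}
\limsup\,\{b_i(0)-b_i(1)\}\le\gamma_i/2\qquad(i=1,\dots,d).
\end{equation*}
\end{lemma}

\begin{proof}
We first show that, with $C$ independent of the prior,
\begin{equation}\label{mod}
b_i(\tau)\le b_i(1)+C(1-\tau)^{1/4}.
\end{equation}
Fix $\tau<1$, and write $X=Z(\tau)$, $W=Z(1)$, and $\Phi=\Phi_i(1)=\E[\lambda_i\mid X,W]$. Let $P$ be the law of $(\lambda,X,W)$. Let $P'$ have the same marginals of $(\lambda,X)$ and of $(X,W)$, but make $\lambda$ and $W$ conditionally independent given $X$. The K-L divergence $I$ from $P$ to $P'$ is the Bayes risk for predicting $W-X$ from $X$. By Theorem~\ref{t1},
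\begin{equation*}
I\le\frac12\sum_j\log\frac{T_j}{t_j(\tau)}\le C(1-\tau).
\end{equation*}

Let $V=(X_i+1)/t_i(\tau)$. For $N\sim\Po(\mu)$, the quantity $\E[(\mu-N-1)^4/(N+1)^2]$ is bounded in $\mu$. This is clear for $\mu\le1$. For $\mu\ge1$, the inequality $(N+1)^{-2}\le2\{(N+1)(N+2)\}^{-1}$ bounds it by $2\mu^{-2}\E(\mu-N+1)^4$. Hence $(\lambda_i-V)^2/V$ has a bounded second moment under $P$, and by Jensen's inequality so does $(\Phi-V)^2/V$. Each of these two variables has the same law under $P'$ as under $P$.

For $0<\epsilon\le1$, put $H=\ell(\lambda_i,(1-\epsilon)\Phi+\epsilon V)$. Then
\begin{equation*}
0\le H\le\frac2\epsilon\cdot\frac{(\lambda_i-V)^2+(\Phi-V)^2}V,
\end{equation*}
so $H$ has $L^2$ norm at most $C/\epsilon$ under both laws. The Cauchy--Schwarz inequality and $\int(\sqrt{\mathrm dP}-\sqrt{\mathrm dP'})^2\le I$ give $|\E'H-\E H|\le C\sqrt I/\epsilon$. Under $P'$, the conditional mean of $\lambda_i$ given $(X,W)$ is $\Phi_i(\tau)$, so $b_i(\tau)\le\E'H$ by \eqref{pyth}. Under $P$, convexity gives $\E H\le b_i(1)+C\epsilon$. Taking $\epsilon=(1-\tau)^{1/4}$ proves \eqref{mod}.

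Comparison with the estimator $g_*(z_i)/t_i$ gives $b_i(\tau)\le1/(2t_i(\tau))$, and in particular $b_i(0)\le1/(2r_i)$. By Lemma~\ref{l1},
\begin{equation*}
M-B=\sum_i\int_0^1\Bigl\{\frac1{2t_i(\tau)}-b_i(\tau)\Bigr\}\dot t_i\du\tau .
\end{equation*}
Thus $b_i\to1/(2t_i)$ in $L^1[0,1]$. Average \eqref{mod} over $[1-\epsilon,1]$, pass to the limit along the sequence, and let $\epsilon\to0$. This gives $\liminf b_i(1)\ge1/(2T_i)$.
\end{proof}

\subsection{Proof of Part 1}

Fix $c$ and $\sigma$ as in Lemma~\ref{l4}. If $d\ge2$, then $(5d/4-1)^2>d$, and we choose $c>d/2$. Write $R_0=R(\cdot,q_0)$ and $D(q)=\max_K\{R(\cdot,q)-R_0\}$, and let $\Vert\cdot\Vert$ denote total mass. In Step~1 we solve the problem on a cube, in Step~2 we pass to the limit, and in Step~3 we show that the limit is proper.

\subsubsection*{Step 1}
For a probability measure $\nu$ on $K$ and a finite measure $\omega$ on $[0,n]^d$, define
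\begin{equation*}
J(\nu,\omega)=B(\nu+\omega)-\int R_0\du\nu-M\Vert\omega\Vert .
\end{equation*}
The prediction $p_{\nu+\omega}$ has finite risk everywhere. Thus $B$ is an infimum over predictions with continuous risk, and $J$ is weakly upper semicontinuous. Bounding $B$ by means of $q_\dagger$ gives $J\le M-\int\sigma\du\omega$, while $J(\nu,0)\ge-M$. Since $\sigma$ is bounded away from zero on the cube, $J$ attains its maximum $J_n\ge-M$ at some $(\nu_n,\omega_n)$. With $\pi_n=\nu_n+\omega_n$,
\begin{equation}\label{apriori}
\int\sigma\du\omega_n\le2M,\qquad B(\pi_n)\ge M\Vert\omega_n\Vert-M,\qquad J_n\le D(q)\ \text{ for every minimax }q .
\end{equation}

Let $R_n=R(\cdot,p_{\pi_n})$. For another pair $(\nu,\omega)$, put $\pi^\epsilon=(1-\epsilon)\pi_n+\epsilon(\nu+\omega)$. Then
\begin{equation*}
B(\pi^\epsilon)\ge(1-\epsilon)B(\pi_n)+\epsilon\int R(\cdot,p_{\pi^\epsilon})\du(\nu+\omega),
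\end{equation*}
and $p_{\pi^\epsilon}\to p_{\pi_n}$ pointwise as $\epsilon\to0$. The maximality of $J_n$ and Fatou's lemma therefore give
\begin{equation*}
\int(R_n-R_0)\du\nu+\int(R_n-M)\du\omega\le J_n,
\end{equation*}
with equality at $(\nu_n,\omega_n)$. Taking point masses of arbitrary size for $\omega$, then point masses for $\nu$ with $\omega=0$, and finally the pair $(\nu_n,0)$, we obtain
\begin{equation}\label{kkt}
R_n\le M\ \text{ on }[0,n]^d,\qquad R_n-R_0\le J_n\ \text{ on }K,\qquad R_n=M\quad\omega_n\text{-a.e.}
\end{equation}

\subsubsection*{Step 2}
By \eqref{apriori}, along a subsequence $\nu_n\to\nu$ weakly and $\sigma\omega_n\to\sigma\omega$ vaguely on $[0,\infty)^d$, with $\int\sigma\du\omega\le2M$. Thus $\pi=\nu+\omega$ is a prior. The functions $p(x\mid\lambda)/\sigma(\lambda)$ and $p(x\mid\lambda)p(y\mid\lambda)/\sigma(\lambda)$ vanish at infinity, so $p_{\pi_n}\to p_\pi$ pointwise.

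By lower semicontinuity, \eqref{apriori}, and \eqref{kkt}, $p_\pi$ is minimax and $D(p_\pi)\le D(q)$ for every minimax $q$. In particular, $D(p_\pi)\le D(q_0)=0$.

Suppose that some $q\ne p_\pi$ had risk nowhere larger than that of $p_\pi$. By strict convexity, $(q+p_\pi)/2$ would be minimax and have a smaller value of $D$. Hence $p_\pi$ is admissible.

\subsubsection*{Step 3}
Let $d\ge2$. Since $\Vert\omega\Vert\le\liminf\Vert\omega_n\Vert$, it suffices to rule out $\Vert\omega_n\Vert\to\infty$. Assume that this happens, and put $\bar\pi_n=\pi_n/\Vert\pi_n\Vert$. By \eqref{apriori} and Theorem~\ref{t1}, $B(\bar\pi_n)\to M$, so Lemma~\ref{l5} applies to $\bar\pi_n$.

The prediction based on the weighted prior $\lambda_i\bar\pi_n$ is $p_{\pi_n}(y\mid x)\,\Phi_i(1)/\Phi_i(0)$. Consequently,
\begin{equation*}
\int\lambda_iR_n\du\bar\pi_n-B(\lambda_i\bar\pi_n)=\E\Bigl[\lambda_i\log\frac{\Phi_i(1)}{\Phi_i(0)}\Bigr]=b_i(0)-b_i(1).
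\end{equation*}
Lemma~\ref{l4} gives $B(\lambda_i\bar\pi_n)\le\int\lambda_i(M-\sigma)\du\bar\pi_n$. Dividing by $\gamma_i$ and summing over $i$, we obtain from Lemma~\ref{l5}
\begin{equation}\label{contra}
\limsup_n\frac1{\Vert\pi_n\Vert}\int\Lambda(R_n-M+\sigma)\du\pi_n\le\frac d2 .
\end{equation}

The contribution of $\nu_n$ to the integral is at least $-M\max_K\Lambda$. Since $\Lambda\sigma=c-L\sigma$, it follows from \eqref{kkt} and \eqref{apriori} that the contribution of $\omega_n$ is
\begin{equation*}
\int\Lambda\sigma\du\omega_n\ge c\Vert\omega_n\Vert-2LM .
\end{equation*}
The left-hand side of \eqref{contra} is thus at least $c>d/2$, a contradiction. Hence $\pi$ is proper.

\subsection{Proof of Part 2}

We may assume $a\ge0$. Put $b=1-a$, so that $b\le1$ and $b^2>1/6$. We show that $\int\{R(\lambda,p_\pi)-M\}e^{-\beta\lambda}\du\lambda>0$ for small $\beta>0$. All $O(1)$ terms are uniform in $t\in[r,T]$ as $\beta\to0$.

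\subsubsection*{Step 1}
Fix $t$, and let
\begin{equation*}
m(z)=\int\frac{(t\lambda)^ze^{-t\lambda}}{z!}\pi(\mathrm d\lambda),\qquad\xi(z)=\log\frac{m(z+1)}{m(z)},\qquad\kappa=\frac t{t+\beta}.
\end{equation*}
The posterior mean satisfies $t\hat\lambda=(z+1)e^{\xi(z)}$, and $|\log m(z)|=O(1+z^2)$. By Lemma~\ref{l1},
\begin{equation*}
\int\{R(\lambda,p_\pi)-M\}e^{-\beta\lambda}\du\lambda=\int_r^T\frac{Q(t)}{t(t+\beta)}\du t,\qquad
Q(t)\coloneqq(t+\beta)\int\{\E\ell(t\lambda,t\hat\lambda)-\tfrac12\}e^{-\beta\lambda}\du\lambda .
\end{equation*}
The $\Po(t\lambda)$ probability of $z$ integrates to $\kappa^z$ against $(t+\beta)e^{-\beta\lambda}\du\lambda$. For $g(z)=z+1$, \eqref{psi} gives $u_g(z)>-1/(12z)$ when $z\ge1$. Hence Part 1 of Lemma~\ref{l2} yields
\begin{equation}\label{Q}
Q(t)\ge-\frac1{12}\log\frac1\beta-O(1)+\sum_{z\ge0}\kappa^z(z+1)\{e^{\xi(z)}-1-\kappa\xi(z)\}.
\end{equation}

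\subsubsection*{Step 2}
Apply the inequality $e^\xi-1\ge v\xi-\ell(v,1)$ with $v=v_z\coloneqq\kappa\{1-b/(z+1)\}$. The sum in \eqref{Q} is at least
\begin{equation}\label{two}
-\kappa b\sum_z\kappa^z\xi(z)-\sum_z\kappa^z(z+1)\ell(v_z,1).
\end{equation}
We have $\ell(v,1)\le\frac12(1-v)^2+\frac12(1-v)^3$ on $[0,1]$, and $1-v_z\le1-\kappa+b/(z+1)$. The second sum in \eqref{two} is therefore at most $\frac12b^2\log(1/\beta)+O(1)$.

For the first sum, summation by parts and Jensen's inequality give
\begin{align*}
\sum_z\kappa^z\xi(z)&=-\log m(0)+(1-\kappa)\sum_z\kappa^z\log m(z+1)\\
&\le-\log m(0)+\log\Bigl\{\frac{1-\kappa}\kappa\int e^{-(1-\kappa)t\lambda}\pi(\mathrm d\lambda)\Bigr\}\le-b\log\frac1\beta+O(1),
\end{align*}
because the growth assumption makes the last integral $O(\beta^{-a})$. Combining these bounds,
\begin{equation*}
Q(t)\ge\Bigl(\frac{b^2}2-\frac1{12}\Bigr)\log\frac1\beta-O(1),
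\end{equation*}
which is positive for small $\beta$. Thus $R(\lambda,p_\pi)>M$ for some $\lambda$.\hfill\IEEEQED

\end{document}
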